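\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_\ell}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\cB}{{\mathcal B}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\cosoc}{cosoc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tp}{top}
\newcommand{\Raff}{\Rep^{\mathrm{aff}}}
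\newcommand{\Rlam}{\Rep^{\lambda}}
\newcommand{\epsi}{\varepsilon_i}

\begin{document}

\title[A short proof of Grojnowski's theorem]{A short proof of Grojnowski's theorem on $\widehat{\mathfrak{sl}}_\ell$ and the representations of Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Grojnowski's theorem that the modules for the cyclotomic Hecke algebras realise an irreducible integrable representation of $\slh$, with its integral form, Shapovalov form and crystal graph, and that the modules for the affine Hecke algebras realise the dual of the positive part of the enveloping algebra. The ground field is arbitrary, and the symmetric groups are included.

The main step is a formula for the character of an induced module, obtained from the determinants of two block triangular matrices. The only facts we assume about Hecke algebras are the Bernstein relations and basis of the affine algebra.
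\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

Our subject is the theorem of Grojnowski \cite{G} on the affine Hecke algebras of type $A$ and their cyclotomic quotients $H_n^\lambda$, over an arbitrary field. It has three parts. The Grothendieck groups of the affine algebras form a bialgebra dual to the positive part of the enveloping algebra of $\slh$ (theorem \ref{thm-bi}). Those of the algebras $H_n^\lambda$ are dual to an integral form of the irreducible integrable module $L(\lambda)$ (theorem \ref{thm-hw}). And the branching graph of the irreducible modules is Kashiwara's crystal graph (theorem \ref{thm-crystal}).

The Chevalley generators act through summands $E_i$ of restriction and $F_i$ of induction. Restriction is easy to understand: the character of a module is a sum of words, and $E_i$ deletes a final letter $i$. The difficulty lies in $F_i$.

In \cite{G}, and in the account in \cite{Kl}, this functor is approached through its cosocle. One computes modules in ranks up to four, determines case by case how neighbouring crystal operators interact, and relates the lengths of strings in the crystal to Jordan blocks and endomorphism algebras. The relation $[E_i,F_i]=h_i$ comes at the end of this work. Two other routes are in use. One obtains the action from Specht modules and the Fock space \cite{A,AM}, and can then obtain the crystal from the theory of $\mathfrak{sl}_2$-categorifications \cite{CR} and perfect bases \cite{BeK}. The other passes to quiver Hecke algebras by the isomorphism of \cite{BrK}, and applies the theorems of Kang and Kashiwara \cite{KK} and Lauda and Vazirani \cite{LV}; see \cite{BD} for an exposition of the general theory.

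We begin instead by computing the character of $F_iM$ for every module $M$ (theorem \ref{thm-char}). The induced module is the cokernel of a square matrix over a polynomial ring $R[z]$. Over $R(z)$ there is a basis in which the generators are block triangular, and the relations are block triangular in the opposite direction. So the determinant is explicit, and its orders of vanishing give the character. The answer is that $F_i$ inserts the letter $i$ in every position, with a coefficient read off from the Cartan matrix.

Exactness of $F_i$, the commutation relations and integrability each follow from this formula in a few lines. We need no basis theorem or Mackey formula for $H_n^\lambda$, no second adjunction between $E_i$ and $F_i$, no Specht modules, no quiver Hecke algebras and no lists of modules in small rank. The cases $\ell=2$ and $q=1$ need no separate treatment. The results we quote from Lie theory are listed in section \ref{sec-lie}; none of them involves Hecke algebras.

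The closest earlier work is \cite{KK}. Our presentation of the induced module is the Hecke analogue of the right exact part of the short exact sequence on which that paper is built, and for quiver Hecke algebras a character formula can be read off from that sequence by using the grading. Hu and Shi \cite{HS} deduce a closely related dimension formula from the categorification theorem; we argue in the opposite direction. The intertwiners we use are classical \cite{L}, a formal spectral parameter is used in a similar way in \cite{KKK}, and the rational functions $p_w$ below occur, up to normalisation, in \cite{BSW}. What is new, as far as we know, is the determinant computation of section \ref{sec-ef} and its use in section \ref{sec-groth}.

Sections \ref{sec-crystal} and \ref{sec-unique} consist of known arguments, reduced to what we need and proved in full. The first follows Kato \cite{Ka}, Grojnowski and Vazirani \cite{G,GV}, and \cite{Kl}. The second is the uniqueness theorem of Berenstein and Kazhdan \cite{BeK}, with essentially the proof given by Baumann \cite[\S2.4]{Ba}. The finer results of \cite{G} on Jordan blocks and endomorphism algebras are neither used nor reproved.

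\section{Notation}
\label{sec-notation}

Fix a field $R$ and $q\in R^\times$. If $q\neq1$, put $\sigma(x)=qx$ and let $I$ be the set of powers of $q$. If $q=1$, put $\sigma(x)=x-1$ and let $I$ be the image of $\Z$ in $R$. In both cases $I$ is an orbit of $\sigma$, of cardinality $\ell\in\{2,3,\dots,\infty\}$, and the polynomial $\gamma(x)=\sigma(x)-x$ has no zero in $I$. The Cartan matrix is
$$c_{ij}=2\delta_{ij}-\delta_{i,\sigma(j)}-\delta_{\sigma(i),j},\qquad i,j\in I.$$

A {\it word} is a finite sequence $w=j_1\cdots j_n$ of elements of $I$. Its {\it content} is the sum $\alpha_{j_1}+\dots+\alpha_{j_n}$ in the free commutative monoid on symbols $\alpha_i$.

The letter $\lambda$ denotes a finitely supported function $I\to\N$. Put
$$p(z)=\prod_{i\in I}(z-i)^{\lambda_i},\qquad
g(y,x)=\frac{(y-\sigma(x))(\sigma(y)-x)}{(y-x)^2},$$
and $p_w(z)=p(z)\,g(z,j_1)\cdots g(z,j_n)$. All zeros and poles of $p_w$ lie in $I$. As $g(z,j)$ has order $-c_{ij}$ at $z=i$, we have
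\begin{equation}
\label{eq-ord}
\ord_{z=i}p_w(z)=\wt_i(w),\qquad\text{where }\ \wt_i(w)=\lambda_i-\sum_{a=1}^n c_{ij_a}.
\end{equation}
This integer depends only on the content of $w$.

We write $K(\mathcal C)$ for the Grothendieck group of a category $\mathcal C$ of finite dimensional modules, $K(\mathcal C)_\Q$ for $K(\mathcal C)\otimes\Q$, and $K(\mathcal C)^*$ for the group of maps $K(\mathcal C)\to\Z$ that are linear and vanish on almost all irreducibles. Divided powers are written $x^{(m)}=x^m/m!$.

\section{Facts about the affine Lie algebra $\slh$}
\label{sec-lie}

The Lie algebra $\slh$ over $\Q$ has generators $e_i,f_i,h_i$ for $i\in I$, subject to
\begin{equation}
\label{eq-lie}
[h_i,h_j]=0,\quad [h_i,e_j]=c_{ij}e_j,\quad [h_i,f_j]=-c_{ij}f_j,\quad [e_i,f_j]=\delta_{ij}h_i
\end{equation}
and the Serre relations $(\ad e_i)^{1-c_{ij}}e_j=0=(\ad f_i)^{1-c_{ij}}f_j$ for $i\ne j$. For $\ell=\infty$ this is $\mathfrak{sl}_\infty$. Let $U\n$ and $U\n^-$ be the subalgebras of the enveloping algebra generated by the $e_i$ and by the $f_i$, and let $u\mapsto u^t$ be the anti-isomorphism between them with $e_i^t=f_i$. Their subrings $U_\Z\n$ and $U_\Z\n^-$ are generated by the divided powers of the generators. Together with the $\binom{h_i}{m}$ these generate $U_\Z\slh$.

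Let $L(\lambda)$ be the irreducible module generated by a vector $\one$ with $e_i\one=0$ and $h_i\one=\lambda_i\one$. It has the integral form $L_\Z(\lambda)=U_\Z\slh\cdot\one=U_\Z\n^-\cdot\one$. Its Shapovalov form is the non-degenerate symmetric form with $(\one,\one)=1$ and $(e_ix,y)=(x,f_iy)$. We quote three standard results.

\begin{enumerate}
\item[(L1)] Let $V$ be an $\slh$-module graded by contents, with finite dimensional pieces $V_\beta$. Suppose that $e_i$ and $f_i$ are locally nilpotent, of degrees $-\alpha_i$ and $\alpha_i$, and that $h_i$ acts on $V_\beta$ as $\wt_i(\beta)$. If $V_0$ is a line and is the common kernel of the $e_i$, then $V\simeq L(\lambda)$. This is a case of complete reducibility \cite[Theorem 10.7]{Kac}.
\item[(L2)] The annihilator of $\one\in L(\lambda)$ in $U\n^-$ is the left ideal generated by the $f_i^{\lambda_i+1}$ \cite[Corollary 10.4]{Kac}.
\item[(L3)] Let $V$ be $L(\lambda)$, or the graded dual of $U\n^-$ with $e_i$ acting as the transpose of left multiplication by $f_i$. Then $V$ has a homogeneous basis $(G_b)$, indexed by the crystal $B(\lambda)$ or $B(\infty)$ respectively, such that
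$$e_i^{(m)}G_b=G_{\tilde e_i^mb}\quad\text{and}\quad e_i^{m+1}G_b=0\qquad\text{for } m=\epsi(b).$$
In degree zero the basis vector is the standard generator $\one$, and every other $b$ has $\epsi(b)>0$ for some $i$. This is the classical limit of Kashiwara's upper global basis \cite[Theorem 7]{Ks1}, \cite[\S5]{Ks2}.
\end{enumerate}
For $\ell=\infty$ these follow from the statements for the finite intervals of $I$, since each content involves only finitely many letters. The following lemma is also well known.

\begin{lemma}
\label{lem-serre}
Suppose operators on a $\Q$-vector space satisfy \eqref{eq-lie}, with the $h_i$ diagonalisable and the $e_i,f_i$ locally nilpotent. Then they satisfy the Serre relations.
\end{lemma}
\begin{proof}
The space is a sum of finite dimensional irreducible modules for the $\mathfrak{sl}_2$ spanned by $e_i,h_i,f_i$. By \eqref{eq-lie}, $y=(\ad f_i)^{1-c_{ij}}f_j$ commutes with $e_i$ and lowers $h_i$-weights by $2-c_{ij}>0$. If $v$ is a lowest weight vector, of weight $-m$, then $e_i^{m+1}yv=ye_i^{m+1}v=0$. But $e_i^{m+1}$ is injective on vectors of weight less than $-m$. So $y$ kills $v$, hence every $e_i^kv$, and these vectors span. The other relation is symmetric to this one.
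\end{proof}

\section{Definitions and first properties}
\label{sec-defns}

The finite Hecke algebra has generators $T_1,\dots,T_{n-1}$, which satisfy the braid relations and $(T_k+1)(T_k-q)=0$. It has a basis $T_y$, $y\in S_n$. The {\it affine Hecke algebra} $H_n$ is, as a vector space, the tensor product of two subalgebras: the finite Hecke algebra and $R[X_1,\dots,X_n]$. For a polynomial $f$,
\begin{equation}
\label{eq-bern}
T_kf-{}^{s_k}\!f\,T_k=\gamma(X_{k+1})\,\frac{f-{}^{s_k}\!f}{X_{k+1}-X_k},
\end{equation}
where $s_k$ exchanges $X_k$ and $X_{k+1}$; see \cite{L}. For $q=1$ this is the degenerate affine Hecke algebra.

The {\it cyclotomic Hecke algebra} $H_n^\lambda$ is the quotient of $H_n$ by the two sided ideal generated by $p(X_1)$. We put $H_0=H_0^\lambda=R$. When $q=1$ and $p(z)=z$, we have $H_n^\lambda=RS_n$. Let $\Rlam$ be the direct sum over $n\geq0$ of the categories of finite dimensional $H_n^\lambda$-modules, and let $\Raff$ be the union of the $\Rlam$. Thus $\Raff$ consists of the finite dimensional modules on which all eigenvalues of $X_1$ lie in $I$. For $q\ne1$ it is usual to invert the $X_k$. This changes neither $H_n^\lambda$ nor $\Raff$, because $p(0)\neq0$ and $qX_{k+1}=T_kX_kT_k$.

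For a finite dimensional $H_n$-module $M$, let $M_w$ be the generalised eigenspace of $(X_1,\dots,X_n)$ with eigenvalues $w=j_1\cdots j_n$. If $M_w\ne0$ we call $w$ a {\it weight} of $M$. Call $M$ {\it integral} if all eigenvalues of all the $X_k$ lie in $I$, and in that case put
$$\ch M=\sum_w\dim M_w\cdot w .$$
By \eqref{eq-bern} symmetric polynomials are central, so the weights of an irreducible integral module all have the same content.

We write $\Ind$ for induction from $H_m\otimes H_n$ to $H_{m+n}$, and $i$ for the one dimensional $H_1$-module on which $X_1=i$.

\begin{lemma}[shuffle lemma]
\label{lem-shuffle}
Suppose the eigenvalues of the $X_k$ on $M$ and $N$ lie in the ground field. Then the weights of $\Ind(M\boxtimes N)$, counted with multiplicity, are the shuffles of a weight of $M$ with a weight of $N$.
\end{lemma}
\begin{proof}
The module is the direct sum of the spaces $T_y\otimes(M\boxtimes N)$, where $y$ runs over the shortest representatives of $S_{m+n}/(S_m\times S_n)$, that is, over the shuffles. By \eqref{eq-bern}, $X_kT_y-T_yX_{y^{-1}(k)}$ is a sum of terms $T_{y'}f$ with $y'$ shorter than $y$. Now filter by length.
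\end{proof}

\section{The functors $E_i$ and $F_i$}
\label{sec-ef}

For an $H_n$-module $M$, let $E_iM$ be the generalised $i$-eigenspace of $X_n$, regarded as an $H_{n-1}$-module; it is zero if $n=0$. This is an exact functor on $\Raff$ and on $\Rlam$.

For an $H_n^\lambda$-module $M$, right multiplication by $X_{n+1}$ on the first factor is an endomorphism $z$ of $H_{n+1}^\lambda\otimes_{H_n}M$. Let $F_iM$ be its generalised $i$-eigenspace.

\begin{thm}
\label{thm-char}
Let $M$ be a finite dimensional integral $H_n^\lambda$-module. Then $H_{n+1}^\lambda\otimes_{H_n}M$ is finite dimensional and integral, it is the direct sum of the $F_iM$ for $i\in I$, and
\begin{equation}
\label{eq-char}
\ch F_iM=\sum_w\dim M_w\sum_{w=w'w''}\wt_i(w')\cdot w'\,i\,w''.
\end{equation}
The inner sum is over the $n+1$ ways of cutting $w$ in two.
\end{thm}

\begin{proof}
Throughout, $v$ runs over a fixed basis of $M$ adapted to the decomposition $M=\bigoplus M_w$. We write $x_1,\dots,x_n$ for the operators $X_1,\dots,X_n$ on $M$.

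\smallskip
{\it Step 1: generators and relations.}
Let $A=H_{n+1}\otimes_{H_n}M$, with $z$ again acting as right multiplication by $X_{n+1}$. This is a free $R[z]$-module with basis
$$a_k(v)=T_{k+1}T_{k+2}\cdots T_n\otimes v,\qquad 0\le k\le n.$$
The module in the theorem is $A/B$, where $B=H_{n+1}\,p(X_1)A$. Now $H_{n+1}=\sum_k T_k\cdots T_1(H_1\otimes H_n)$, and $X_1$ is central in $H_1\otimes H_n$. So $B=\sum_kT_k\cdots T_1\,p(X_1)A$. Moreover $p(X_1)$ kills $a_k(v)$ for $k\geq1$, since it commutes with $T_2,\dots,T_n$ and kills $M$. Hence $B$ is spanned over $R[z]$ by
$$b_k(v)=T_k\cdots T_2T_1\,p(X_1)\,a_0(v),\qquad 0\le k\le n.$$

\smallskip
{\it Step 2: intertwiners.}
Put $V=A\otimes_{R[z]}R(z)$ and $M(z)=M\otimes_R R(z)$, and regard $a_k,b_k$ as $R(z)$-linear maps $M(z)\to V$. Let $V_k$ be the generalised $z$-eigenspace of $X_{k+1}$. By the shuffle lemma over the field $R(z)$, we have $V=V_0\oplus\dots\oplus V_n$, each $V_k$ has dimension $\dim M$, and the weights of $V_k$ are those of $M$ with $z$ inserted after the $k$th letter.

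Let $1\le k\le n$. For $l\ne k-1,k$ the operator $T_k$ commutes with $X_{l+1}$, so it preserves $V_l$. It commutes with $(X_k-z)(X_{k+1}-z)$, so it preserves $V_{k-1}\oplus V_k$. On this last space $X_{k+1}-X_k$ is invertible, and we write
$$T_k=\Phi_k+\rho,\qquad \rho=\frac{\gamma(X_{k+1})}{X_{k+1}-X_k}.$$
Relation \eqref{eq-bern} says that $\Phi_kf={}^{s_k}\!f\,\Phi_k$. So $\Phi_k$ maps each of $V_{k-1}$ and $V_k$ into the other, while $\rho$ preserves both. As $\rho+{}^{s_k}\!\rho=q-1$, we have $\Phi_k\rho+\rho\Phi_k=(q-1)\Phi_k$, and the quadratic relation for $T_k$ becomes
\begin{equation}
\label{eq-square}
\Phi_k^2=(q-\rho)(1+\rho)=g(X_{k+1},X_k).
\end{equation}
Define $u_k\colon M(z)\to V_k$ by $u_n=a_n$ and $u_{k-1}=\Phi_ku_k$. Then $u_k$ carries the operators $x_1,\dots,x_k,z,x_{k+1},\dots,x_n$ to $X_1,\dots,X_{n+1}$ respectively.

\smallskip
{\it Step 3: two triangular matrices.}
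Let $D_k$ be the endomorphism $p(z)\,g(z,x_1)\cdots g(z,x_k)$ of $M(z)$. We claim that
\begin{equation}
\label{eq-tri}
a_k\equiv u_k \pmod{V_{>k}},\qquad b_k\equiv u_kD_k\pmod{V_{<k}},
\end{equation}
where $V_{>k}=\bigoplus_{l>k}V_l$, and so on.

The first congruence holds for $k=n$. If it holds for $k$, then as $T_k$ preserves $V_{>k}$,
$$a_{k-1}=T_ka_k\equiv T_ku_k\equiv\Phi_ku_k=u_{k-1}\pmod{V_{\geq k}}.$$
So it holds for all $k$. Counting dimensions, the $a_l(v)$ with $l\geq k$ form a basis of $V_{\geq k}$. It follows that the $u_k(v)$ form a basis of $V_k$, and that $p(X_1)$ kills $V_{>0}$. Therefore $b_0=p(X_1)u_0=u_0D_0$. If the second congruence holds for $k-1$, then as $T_k$ preserves $V_{<k-1}$, \eqref{eq-square} gives
$$b_k=T_kb_{k-1}\equiv\Phi_ku_{k-1}D_{k-1}=\Phi_k^2u_kD_{k-1}=u_kD_k\pmod{V_{<k}}.$$
This proves \eqref{eq-tri}.

Relative to the basis $(u_k(v))$ of $V$, the families $(a_k(v))$ and $(b_k(v))$ thus have determinants $1$ and $\prod_k\det D_k$. If $w'$ has length $k$, then $D_k$ preserves $M_{w'w''}\otimes R(z)$, and its only eigenvalue there is $p_{w'}(z)$. So the matrix over $R[z]$ which expresses the $b_k(v)$ in terms of the $a_k(v)$ has non-zero determinant, with all its zeros in $I$. Hence the $b_k(v)$ are a basis of $B$, and $A/B$ is finite dimensional and equal to $\bigoplus_{i\in I}F_iM$.

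\smallskip
{\it Step 4: one weight at a time.}
Fix $i\in I$ and let $O$ be the local ring of $R[z]$ at $z=i$. Then $F_iM=A_O/B_O$, where the subscript denotes localisation. If $v\in M_{w'w''}$ and $w'$ has length $k$, then $u_k(v)$ has weight $w'zw''$, and we say that the pair $(k,v)$ has {\it type} $w'iw''$. For a word $t$, let $\pi_t$ be the projection of $V$ which fixes the $u_k(v)$ of type $t$ and kills the others.

This projection is a polynomial in $X_1,\dots,X_{n+1}$ with coefficients in $O$. Indeed, each $X_a$ is annihilated by a product of powers of $(x-z)(x-i)$ and of polynomials $x-j$ with $j\in I\setminus\{i\}$. These are pairwise comaximal in $O[x]$, so by the Chinese remainder theorem the projections onto their generalised kernels lie in $O[X_a]$. And $\pi_t$ is a product of such projections, one for each $a$. Consequently $\pi_t$ preserves $A_O$ and $B_O$. Since $z-i$ is nilpotent on $F_iM$, this module is integral, with
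$$(F_iM)_t=\pi_tA_O/\pi_tB_O.$$

Now replace each $a_k(v)$ and $b_k(v)$ by its image under $\pi_t$, where $t$ is the type of $(k,v)$. As $\pi_t$ preserves every $V_l$ and fixes $u_k(v)$ and $u_k(D_kv)$, the congruences \eqref{eq-tri} still hold. So the new families, which lie in $A_O$ and $B_O$, have the same determinants as the old ones, and are again bases. Their members of type $t$ are therefore bases of $\pi_tA_O$ and $\pi_tB_O$. By \eqref{eq-tri}, relative to the $u_k(v)$ of type $t$ these two bases have determinants
$$1\qquad\text{and}\qquad\prod_{t=w'iw''}p_{w'}(z)^{\dim M_{w'w''}}.$$
By the theory of elementary divisors, $\dim(F_iM)_t$ is the order of this product at $z=i$. With \eqref{eq-ord}, this gives \eqref{eq-char}.
\end{proof}

\begin{cor}
\label{cor-exact}
The algebras $H_n^\lambda$ are finite dimensional, and every module in $\Raff$ is integral. The functor $F_i\colon\Rlam\to\Rlam$ is exact and left adjoint to $E_i$.
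\end{cor}
\begin{proof}
By induction on $n$, the theorem shows that the regular module $H_n^\lambda$ is finite dimensional and integral. This gives the first sentence. Frobenius reciprocity turns composition with $z$ into the action of $X_{n+1}$, which gives the adjunction. So $F_i$ is right exact. By \eqref{eq-char}, $\dim F_iM$ is additive on short exact sequences, so $F_i$ is exact.
\end{proof}

\begin{rem}
Individual terms of \eqref{eq-char} may be negative. For the symmetric groups in characteristic $2$, let $M$ be the trivial module for $S_2$, with character $01$. Then $\ch F_0M=001-001+010=010$ and $\ch F_1M=2\cdot011$. These are the two summands of the permutation module for $S_3$.
\end{rem}

\begin{rem}
Each $p_w$ has degree $r=\sum\lambda_i$, so step 3 gives $\dim A/B=r(n+1)\dim M$. We recover the theorem of Ariki and Koike \cite{AK} that $\dim H_n^\lambda=r^nn!$.
\end{rem}

\section{The crystal graph}
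\label{sec-crystal}

Let $B_{\mathrm{aff}}$ be the set of isomorphism classes of irreducible modules in $\Raff$. Following \cite{G}, draw an edge $L\xrightarrow{i}M$ if $M$ is a quotient of $\Ind(L\boxtimes i)$. For an $H_n$-module $M$, this says that $L$ embeds in the kernel of $X_n-i$ on $M$. Let $B_\lambda$ be the full subgraph on the modules in $\Rlam$. In this section we show that the edges are determined by the action of $E_i$ on the Grothendieck group.

Fix $i\in I$. Let $K_m=\Ind(i\boxtimes\dots\boxtimes i)$, an $H_m$-module of dimension $m!$ whose only weight is the constant word $i^m$. Let $v$ be its canonical generator.

\begin{lemma}[Kato]
\label{lem-kato}
The common eigenvectors of $X_1,\dots,X_m$ in $K_m$ are the multiples of $v$. The module $K_m$ is irreducible, $\End K_m=R$, and $K_m$ is the only irreducible module with weight $i^m$.
\end{lemma}
\begin{proof}
Let $H'$ be the algebra generated by $T_2,\dots,T_{m-1}$; it commutes with $X_1$. Then $K_m$ is the direct sum of the free $H'$-modules $W_k=H'\,T_1\cdots T_kv$, for $0\le k<m$. From $X_aT_a=T_aX_{a+1}-\gamma(X_{a+1})$ we get
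$$(X_1-i)\,T_1\cdots T_kv=-\sum_{a=1}^kT_1\cdots T_{a-1}\,\gamma(X_{a+1})\,T_{a+1}\cdots T_kv .$$
Here $\gamma(X_{a+1})T_{a+1}\cdots T_kv=hv$ for some $h$ in the algebra generated by $T_{a+1},\dots,T_k$, and $h$ commutes with $T_1\cdots T_{a-1}$. So the $a$th term lies in $W_{a-1}$. The last term is $\gamma(i)T_1\cdots T_{k-1}v$, and $\gamma(i)\ne0$. Thus for $k\geq1$ the operator $X_1-i$ maps $W_k$ into $W_0\oplus\dots\oplus W_{k-1}$, and its component $W_k\to W_{k-1}$ is bijective. Hence $\ker(X_1-i)=W_0$. This is a copy of $K_{m-1}$ for the algebra generated by $H'$ and $X_2,\dots,X_m$, and the first assertion follows by induction.

Every non-zero submodule of $K_m$ contains a common eigenvector, hence contains $v$, and every endomorphism preserves $Rv$. Any irreducible module with weight $i^m$ contains a common eigenvector of that weight, so is a quotient of $K_m$.
\end{proof}

Let $M\in\Raff$ be an $H_n$-module. The subspace $E_i^mM$ is a generalised eigenspace for the symmetric polynomials in the last $m$ variables, so it is a module for $H_{n-m}\otimes H_m$. By the lemma, each of its composition factors has the form $N\boxtimes K_m$ with $N$ irreducible. In particular {\it the operators $E_i^{(m)}$ preserve $K(\Raff)$ and $K(\Rlam)$}. For $M\neq 0$ let $\epsi(M)$ be the largest $m$ with $E_i^mM\ne0$.

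\begin{prop}
\label{prop-top}
Let $M\in\Raff$ be an irreducible $H_n$-module, and $m=\epsi(M)$.
\begin{enumerate}
\item[(i)] $E_i^mM\simeq N\boxtimes K_m$ for an irreducible module $N$, which we denote $\tp_iM$. The pair $(m,N)$ determines $M$.
\item[(ii)] $\End M=R$.
\item[(iii)] If $m>0$, then $L=\soc E_iM$ is irreducible and $X_n$ acts on it as $i$. Further, $\epsi(L)=m-1$ and $\tp_iL\simeq\tp_iM$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Choose an irreducible submodule $N\boxtimes K_m$ of $E_i^mM$. Then $M$ is a quotient of $Y=\Ind(N\boxtimes K_m)$. By the maximality of $m$, no weight of $N$ ends in $i$. So only the trivial shuffles end in $i^m$, and $E_i^mY=1\otimes(N\boxtimes K_m)$. This is irreducible and generates $Y$. Hence $E_i^m$ kills every proper submodule of $Y$, and so kills their sum. Thus $Y$ has a unique irreducible quotient, which must be $M$, and $E_i^mM\simeq E_i^mY$.

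(ii) If $n>0$, we may choose $i$ so that $m>0$. Restriction embeds $\End M$ in $\End(N\boxtimes K_m)=\End N$, which is $R$ by induction on $n$.

(iii) Let $L$ be any irreducible submodule of $E_iM$. By (ii), the central elements $X_1+\dots+X_n$ and $X_1+\dots+X_{n-1}$ act as scalars on $M$ and $L$ respectively. So $X_n$ acts on $L$ as a scalar, necessarily $i$, and $M$ is a quotient of $\Ind(L\boxtimes i)$. The shuffle lemma gives $\epsi(L)\geq m-1$, and equality holds because $L\subseteq E_iM$.

Now $E_i^{m-1}L$ is a non-zero subspace of $E_i^mM=N\boxtimes K_m$, stable under $H_{n-m}$ and the last $m$ variables. It contains a common eigenvector of these variables, so by lemma \ref{lem-kato} it meets $N\otimes v$. As $N$ is irreducible, it contains $N\otimes v$. Hence any two choices of $L$ intersect, and are equal. Finally, as an $H_{n-m}$-module $E_i^{m-1}L$ is a sum of copies of $N$, so $\tp_iL\simeq N$.
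\end{proof}

\begin{cor}
\label{cor-edges}
For irreducible $L,M\in\Raff$ the following are equivalent:
\begin{enumerate}
\item[(i)] there is an edge $L\xrightarrow{i}M$;
\item[(ii)] $L\simeq\soc E_iM$;
\item[(iii)] $\epsi(M)=\epsi(L)+1$ and $\tp_iM\simeq\tp_iL$.
\end{enumerate}
If $L,M\in\Rlam$, they are also equivalent to $M\simeq\cosoc F_iL$.
\end{cor}
\begin{proof}
Part (iii) of the proposition shows that (i) and (ii) are equivalent and imply (iii). By part (i) of the proposition, condition (iii) determines each of $L$ and $M$ in terms of the other, so it implies (ii). Finally, $\Hom(F_iL,M)=\Hom(L,E_iM)$ is $R$ when these conditions hold, which happens for at most one $M$, and is zero otherwise.
\end{proof}

\section{Uniqueness of the crystal}
\label{sec-unique}

This section is linear algebra. Let $V$ be a $\Q$-vector space graded by contents, with $V_0=\Q\one$, and with operators $e_i$ of degree $-\alpha_i$. For a non-commutative polynomial $u$ in the $e_i$, let $\theta_u(x)$ be the coefficient of $\one$ in $ux$. For $x\ne0$, let $\epsi(x)$ be the largest $m$ with $e_i^mx\neq0$, and put $\tp_ix=e_i^{(m)}x$ for this $m$.

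Call a homogeneous basis $\cB$ of $V$ containing $\one$ {\it adapted} if
\begin{enumerate}
\item[(a)] every $b\in\cB$ other than $\one$ has $\epsi(b)>0$ for some $i$, and
\item[(b)] for each $i$, the map $b\mapsto(\epsi(b),\tp_ib)$ is an injection of $\cB$ into $\N\times\cB$.
\end{enumerate}
The {\it graph} of $\cB$ has an edge $b\xrightarrow{i}c$ when $\epsi(c)=\epsi(b)+1$ and $\tp_ic=\tp_ib$. The bases in (L3) are adapted, and their graphs are the crystal graphs $B(\lambda)$ and $B(\infty)$.

\begin{prop}
\label{prop-unique}
Let $\cB$ be an adapted basis of $V$.
\begin{enumerate}
\item[(i)] The $\theta_u$ separate the points of $V$, and each $V_\beta$ is finite dimensional.
\item[(ii)] If the $e_i^{(m)}$ preserve $\Z\cB$, then the graded dual of $\Z\cB$ is spanned over $\Z$ by the $\theta_u$ with $u$ a product of divided powers.
\item[(iii)] Any other adapted basis $\cB'$ has the same graph as $\cB$, up to an isomorphism preserving degrees and labels.
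\end{enumerate}
\end{prop}
\begin{proof}
Choose a sequence $i_1,i_2,\dots$ in which each element of $I$ occurs infinitely often. For $b\in\cB$ put $b_0=b$, $a_k=\varepsilon_{i_k}(b_{k-1})$ and $b_k=\tp_{i_k}b_{k-1}$. By (a), $b_k=\one$ for large $k$. By (b), the {\it string} $a(b)=(a_1,a_2,\dots)$ then determines $b$.

Order finitely supported sequences $a$ in $\N$ lexicographically, and write $\theta_a$ for $\theta_u$ with $u=\cdots e_{i_2}^{(a_2)}e_{i_1}^{(a_1)}$. By construction,
\begin{equation}
\label{eq-string}
\theta_{a(b)}(b)=1,\qquad\theta_a(b)=0\quad\text{if }a>a(b).
\end{equation}
For $x\ne0$, let $\pi(x)$ be the element of $\cB$ with the largest string among those occurring in $x$. Then \eqref{eq-string} shows that
\begin{equation}
\label{eq-lead}
a(\pi(x))=\max\{a\mid\theta_a(x)\ne0\}.
\end{equation}
In particular the $\theta_u$ separate points. There are finitely many words of each content, so (i) follows. By \eqref{eq-string}, the matrix $(\theta_{a(b)}(c))$, for $b,c\in\cB\cap V_\beta$, is unitriangular. This gives (ii).

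For $b'\in\cB'$, compare \eqref{eq-lead} with \eqref{eq-string} for the basis $\cB'$. We find that $\pi(b')$ and $b'$ have the same string. So $\pi\colon\cB'\to\cB$ is injective, and it is bijective by counting in each degree. Since the transition matrix is triangular in each degree, $\pi$ is the only bijection that sends every $b'$ to an element of $\cB$ occurring in $b'$. Therefore $\pi$ does not depend on the sequence $(i_k)$. Given $i$, take $i_1=i$. In either basis there is then an edge $b\xrightarrow{i}c$ precisely when $a(c)=a(b)+(1,0,0,\dots)$. So $\pi$ is an isomorphism of graphs.
\end{proof}

Now let $V$ be $K(\Rlam)_\Q$ or $K(\Raff)_\Q$, with $e_i$ acting as $E_i$ and with $\one$ the class of the $H_0$-module $R$. Then
\begin{equation}
\label{eq-theta}
\theta_{e_{j_1}\cdots e_{j_n}}([M])=\dim M_{j_1\cdots j_n}.
\end{equation}

\begin{cor}
\label{cor-adapted}
The irreducible modules form an adapted basis of $V$, with graph $B_\lambda$ or $B_{\mathrm{aff}}$. There are finitely many of each content, and $\ch$ is injective on $V$. The groups $K(\Rlam)^*$ and $K(\Raff)^*$ are spanned by the $\theta_u$ with $u$ a product of divided powers.
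\end{cor}
\begin{proof}
Condition (a) holds because modules are integral. As $\dim K_m=m!$, proposition \ref{prop-top}(i) gives $\tp_i[M]=[\tp_iM]$ and condition (b). Corollary \ref{cor-edges} identifies the graph. The rest follows from proposition \ref{prop-unique} and \eqref{eq-theta}.
\end{proof}

\section{Relations in the Grothendieck group}
\label{sec-groth}

For an irreducible $M\in\Rlam$, write $\wt_i(M)$ for the common value of $\wt_i$ on its weights, and put $h_i[M]=\wt_i(M)[M]$.

\begin{prop}
\label{prop-action}
The operators $E_i,F_i,h_i$ make $K(\Rlam)_\Q$ an $\slh$-module isomorphic to $L(\lambda)$, with highest weight vector $\one$.
\end{prop}
\begin{proof}
As $\ch$ is injective, we may check \eqref{eq-lie} on words. There $E_i$ deletes a final letter $i$ and kills the words that do not end in $i$, while
$$F_j\,w=\sum_{w=w'w''}\wt_j(w')\cdot w'jw'',\qquad h_i\,w=\wt_i(w)\,w .$$
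The first three relations are clear. In $E_iF_jw$, the terms with $w''$ non-empty add up to $F_jE_iw$, and the remaining term is $\delta_{ij}\wt_i(w)\,w$. This is the fourth relation.

Clearly $E_i$ is locally nilpotent. To see that $F_i$ is, let $M$ be an irreducible $H_n^\lambda$-module, let $m=\epsi(M)$, and choose a weight $wi^m$ of $M$. No weight of $M$ ends in $i^{m+1}$, so \eqref{eq-char} gives
$$\frac{\dim(F_iM)_{wi^{m+1}}}{\dim M_{wi^m}}=\sum_{k=0}^m\wt_i(wi^k)=(m+1)(\wt_i(M)+m).$$
The left side is non-negative and $m\le n$. So $\wt_i(M)+n\geq0$ for every irreducible $H_n^\lambda$-module. But $F_i$ lowers $\wt_i$ by two and raises $n$ by one. Hence $F_i^kM=0$ for $k>\wt_i(M)+n$.

Lemma \ref{lem-serre} now gives the Serre relations. A vector of non-zero degree killed by all the $E_i$ has character zero, so is zero. Thus (L1) applies.
\end{proof}

\section{The main theorems}
\label{sec-main}

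We can now state and prove the three theorems of \cite{G}. Irreducible modules have endomorphism ring $R$, so the irreducible integral modules for $H_m\otimes H_n$ are the outer products of irreducibles. Hence induction and restriction define a product and a coproduct on $K(\Raff)$. For the same reason, $P\mapsto\dim\Hom(P,-)$ identifies $K(\Rlam)^*$ with the Grothendieck group $K(\Proj^\lambda)$ of the projective modules in $\Rlam$.

\begin{thm}
\label{thm-bi}
The map $u\mapsto\theta_u$ is an isomorphism of bialgebras $U_\Z\n\to K(\Raff)^*$. It sends $e_i^{(m)}$ to the function which counts composition factors isomorphic to the irreducible module $K_m$ of weight $i^m$.
\end{thm}

\begin{thm}
\label{thm-hw}
The operators $E_i^{(m)}$, $F_i^{(m)}$ and $\binom{h_i}{m}$ preserve $K(\Rlam)$. Let $f_i^{(m)}$, $e_i^{(m)}$ and $\binom{h_i}{m}$ act on $K(\Rlam)^*$ by their respective transposes. Then $K(\Rlam)^*$ is a $U_\Z\slh$-module isomorphic to $L_\Z(\lambda)$, with highest weight vector dual to the $H_0$-module $R$. The Shapovalov form corresponds to the form $\dim\Hom(P,P')$ on projective modules, which is therefore symmetric and non-degenerate.
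\end{thm}

\begin{thm}
\label{thm-crystal}
The graph $B_\lambda$ is isomorphic to the crystal graph $B(\lambda)$, and $B_{\mathrm{aff}}$ to $B(\infty)$, by isomorphisms preserving degrees and labels. For irreducible $L,M\in\Rlam$, each of the conditions
$$L\simeq\soc E_iM,\qquad L\simeq\cosoc E_iM,\qquad M\simeq\cosoc F_iL$$
is equivalent to the existence of an edge $L\xrightarrow{i}M$.
\end{thm}

\begin{rem}
In \cite{G} our functors $E_i$ and $F_i$ are called $e_i^*$ and $f_i^*$, and their transposes $e_i$ and $f_i$. So the module of theorem \ref{thm-hw} is described there as a lowest weight module; the two conventions differ by the Chevalley involution. The eigenvalue of $h_i$ on an irreducible module is defined there as $\varphi_i-\epsi$, computed in the graph $B_\lambda$. By theorem \ref{thm-crystal} this is our $\wt_i$.
\end{rem}

\begin{proof}[Proof of the three theorems]
Identify $K(\Rlam)_\Q$ with $L(\lambda)$ by proposition \ref{prop-action}. For $u\in U\n$ and $x\in L(\lambda)$ we then have
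\begin{equation}
\label{eq-shap}
\theta_u(x)=(\one,ux)=(u^t\one,x).
\end{equation}

{\it Step 1: the integral form.}
Use the Shapovalov form to identify $L(\lambda)$ with its graded dual. The transposes of $E_i,F_i,h_i$ become $f_i,e_i,h_i$. By corollary \ref{cor-adapted} and \eqref{eq-shap}, the lattice $K(\Rlam)^*$ becomes $U_\Z\n^-\cdot\one=L_\Z(\lambda)$. This is stable under $U_\Z\slh$, and hence so is its dual lattice $K(\Rlam)$.

\smallskip
{\it Step 2: the Shapovalov form.}
For a word $w=j_1\cdots j_n$, put $P_w=F_{j_n}\cdots F_{j_1}R$. By adjunction $\Hom(P_w,M)=M_w$. So $P_w$ is projective, and by corollary \ref{cor-adapted} these modules span $K(\Proj^\lambda)\otimes\Q$. The class of $P_w$ in $K(\Rlam)$ is $f_{j_n}\cdots f_{j_1}\one$. By \eqref{eq-theta} and \eqref{eq-shap}, the equality
$$\dim\Hom(P,M)=([P],[M])$$
holds for $P=P_w$, and therefore for all projective $P$. It says that the identification of step 1 takes $P$ to $[P]\in L(\lambda)$. Taking $M=P'$ completes the proof of theorem \ref{thm-hw}.

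\smallskip
{\it Step 3: the bialgebra.}
The injection $\ch$ takes the product on $K(\Raff)$ to the shuffle product of words, by lemma \ref{lem-shuffle}. It takes the coproduct to $w\mapsto\sum_{w=w'w''}w'\otimes w''$. With these operations the span of the words is the graded dual of the free algebra on primitive generators $e_i$. So $K(\Raff)$ is a bialgebra, and by \eqref{eq-theta} the transpose of $\ch$ is the map $u\mapsto\theta_u$, which is thus a homomorphism of bialgebras.

Since $K(\Raff)$ is the union of the $K(\Rlam)$, the $E_i$ satisfy the Serre relations on it, and the homomorphism factors through $U\n$. It maps $U_\Z\n$ onto $K(\Raff)^*$ by corollary \ref{cor-adapted}. If $\theta_u=0$, then \eqref{eq-shap} gives $u^t\one=0$ in every $L(\lambda)$, and (L2) with $\lambda$ large gives $u=0$. Lemma \ref{lem-kato} identifies the image of $e_i^{(m)}$. This proves theorem \ref{thm-bi}.

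\smallskip
{\it Step 4: the crystal.}
By corollary \ref{cor-adapted} and (L3), $L(\lambda)$ has two adapted bases, with graphs $B_\lambda$ and $B(\lambda)$. These graphs are isomorphic by proposition \ref{prop-unique}. By step 3, the pairing $(u^t,x)\mapsto\theta_u(x)$ identifies $K(\Raff)_\Q$ with the graded dual of $U\n^-$, and $E_i$ with the transpose of left multiplication by $f_i$. So the same argument gives $B_{\mathrm{aff}}\simeq B(\infty)$.

In view of corollary \ref{cor-edges}, it remains to show that $\cosoc E_iM\simeq\soc E_iM$ for irreducible $M$. The algebra $H_n$ has an anti-automorphism fixing all the $T_k$ and $X_k$. The resulting duality on $\Raff$ preserves characters and commutes with $E_i$. As $\ch$ is injective, every irreducible module is self-dual. Hence $E_iM$ is self-dual, and its cosocle is isomorphic to its socle.
\end{proof}

\end{document}
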